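\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\UU}{\mathsf{U}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Two}{\UU_{\Sn^0}}
\newcommand{\RP}[1]{\mathbb{R}\mathsf{P}^{#1}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\south}{\mathsf{S}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\incl}{\mathsf{incl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\apd}{\mathsf{apd}}
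\newcommand{\defeq}{\mathrel{{:}{\equiv}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{{\textstyle\sum_{(#1)}}\,}
\newcommand{\prd}[1]{{\textstyle\prod_{(#1)}}\,}

\title{The double covers of the real projective spaces\\ in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In homotopy type theory, Buchholtz and Rijke built each real projective space from the previous one by coning off its tautological double cover. They proved that the cover of $\RP n$ has total space $\Sn^n$, and that the cover of $\RP\infty$ is an equivalence onto the type of $2$-element sets. We give short, mutually independent proofs of both statements, for the same definitions and under the same assumptions. For the first, we read off the universal property of a suspension from that of the cone. For the second, we contract the total space by a single induction over $\RP\infty$, whose one coherence condition follows by path induction. We use no joins, no comparison of diagrams and no infinite dimensional sphere, and we invoke neither flattening lemma.
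\end{abstract}

\section{Introduction}

Homotopy type theory \cite{Book} treats types as spaces and identifications as paths. Higher inductive types present cell complexes in this language, and the univalence axiom lets one define bundles on them by prescribing transport along the cells.

Classically, $\RP{n+1}$ is the mapping cone of the double cover $\Sn^n\to\RP n$. Buchholtz and Rijke \cite{BR} turned this into a recursive definition of a type $\RP n$ together with a family $\cov^n:\RP n\to\Two$ of $2$-element sets. Their main result, which justifies the definition, has two parts:
\begin{itemize}
\item[(A)] for every $n\geq -1$, the total space $\sm{x:\RP n}\cov^n(x)$ is equivalent to $\Sn^n$;
\item[(B)] the map $\cov^\infty:\RP\infty\to\Two$ out of the sequential colimit is an equivalence.
\end{itemize}

Their proof of (A) has three steps. The flattening lemma writes the total space as a pushout, an equivalence of spans identifies this pushout with a join, and a further lemma identifies the join with a suspension. Their proof of (B) builds on (A) and has three more: the flattening lemma for sequential colimits, the naturality in $n$ of the equivalences in (A), and Brunerie's theorem that $\Sn^\infty$ is contractible. The shortest derivation known to us uses Rijke's join construction \cite{Join,Thesis}, a type theoretic form of Milnor's construction \cite{Milnor}, and is spelled out by Mimram and Oleon \cite{MO}. It obtains (A) from the formula for the fibers of a join of maps \cite[Theorem~2.2]{Join}, and (B) from the description of an image as an infinite join power \cite[Theorem~3.3]{Join}. Once the proofs of these two theorems are included, it passes through the same six steps.

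Here we prove each part in one step. For (A) we compute the maps out of the total space by currying. This device is the familiar way to derive flattening from a dependent universal property, as is done for instance in \cite{Unimath}. Our observation is that, for the cone on a double cover, it leads straight to the suspension, so that the intermediate pushout and the join need never be formed.

The larger saving is in (B). We construct paths in the base $\RP\infty$, without asking where their lifts end, and we correct the endpoints once, after the induction is over. The total space is therefore never presented as a colimit, and (A) is not needed. The closest earlier arguments are the direct inductions over sequences of weakly constant or constant maps by Van Doorn \cite{vD}, Kraus \cite{Kraus} and Rijke \cite[Lemma~4.2.5]{Thesis}. Those supply only the last of the six steps. We show that an induction of the same kind gives all of (B).

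We adopt the setting of \cite{BR}: intensional type theory with function extensionality and one univalent universe $\UU$, which contains $\mathbf 0$, $\mathbf 1$ and $\mathbb N$ and is closed under pushouts. Pushouts eliminate into types of any size, and compute judgmentally on points and propositionally on paths. As recalled there, suspensions, sequential colimits and propositional truncations are then available. We put $\Sn^{-1}\defeq\mathbf 0$ and $\Sn^{n+1}\defeq\susp\Sn^n$, so $\Sn^0$ is a set with two distinct elements $\north$ and $\south$.

We concatenate paths from left to right, write $\gamma_*$ for transport along $\gamma$, and write $u=_\gamma v$ for $\gamma_*u=v$. A path $\gamma:z=z'$ and a path $r:\gamma_*y=y'$ determine a path $\pair{\gamma,r}:\pair{z,y}=\pair{z',y'}$ in the total space. We use the same letter for a function on a total space and for its curried form. The proof of (A) relies on two standard facts, whose proofs we recall.

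\begin{lem}[Dependent universal property]\label{lem:up}
Let $W$ be the pushout of $A\leftarrow K\to B$, and let $P$ be a family over $W$. The map
\[
s\mapsto\pair{s\circ\inl,\ s\circ\inr,\ \lambda k.\,\apd_s(\glue(k))}
\]
from sections of $P$ to the input data of the elimination principle is an equivalence.
\end{lem}

\begin{proof}
The elimination and computation rules give a right inverse, so it suffices to show that sections $s,s'$ with equal data are equal. An identification of their data consists of homotopies over $\inl$ and $\inr$ and a commuting square over each $\glue(k)$. By path induction, such a square amounts to a dependent path in the family $w\mapsto(s(w)=s'(w))$. Elimination into this family and function extensionality give $s=s'$.
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma~2.9.6]{Book}}]\label{lem:over}
Let $C$ be a family over $Z$ and let $Y$ be a type. For $\gamma:z=z'$, $h:C(z)\to Y$ and $g:C(z')\to Y$ there is an equivalence
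\[
(h=_\gamma g)\simeq\prd{y:C(z)}\prd{b:C(z')}\bigl((\gamma_*y=b)\to(h(y)=g(b))\bigr).
\]
For $f:\prd{z:Z}C(z)\to Y$, it sends $\apd_f(\gamma)$ to $\lambda y\,b\,r.\,\ap_f\pair{\gamma,r}$.
\end{lem}

\begin{proof}
We may assume $\gamma\equiv\refl$. Evaluation at $b\defeq y$ and $r\defeq\refl$ identifies the right hand side with $h\sim g$, hence with $h=g$. Both $\apd_f(\refl)$ and $\lambda y\,b\,r.\,\ap_f\pair{\refl,r}$ correspond to the homotopy $\lambda y.\,\refl$.
\end{proof}

Section~\ref{sec:two} contains the one fact about $2$-element sets that we need. In Section~\ref{sec:finite} we recall the definition of $\RP n$ and prove (A), and in Section~\ref{sec:infinite} we prove (B). Section~\ref{sec:conclusion} returns to the join construction.

\section{Trivializations of $2$-element sets}\label{sec:two}

\begin{defn}
The type of \textbf{$2$-element sets} is $\Two\defeq\sm{X:\UU}\|X\simeq\Sn^0\|$. A \textbf{double cover} of a type $A$ is a map $A\to\Two$.
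\end{defn}

We suppress the truncated component. By univalence, the paths $X=X'$ in $\Two$ correspond to the equivalences $X\simeq X'$. The following is a form of a fact from \cite[\S II]{BR}; see also \cite{LW}.

\begin{lem}\label{lem:two}
For $X:\Two$, the following maps are equivalences:
\begin{itemize}
\item[(i)] the map $(X\simeq\Sn^0)\to X$ given by $\theta\mapsto\theta^{-1}(\north)$;
\item[(ii)] for each $y:X$, the map $(X\simeq\Sn^0)\to\Sn^0$ given by $\theta\mapsto\theta(y)$.
\end{itemize}
\end{lem}

\begin{proof}
The claim is a mere proposition, so we may take $X$ to be $\Sn^0$. A self-equivalence of $\Sn^0$ takes different values at $\north$ and $\south$, so it equals either the identity or the swap. Each of the maps in question sends these two equivalences to the two different elements of $\Sn^0$.
\end{proof}

We write $a\mapsto\chi_a$ for the inverse of (i). Thus $\chi_a:X\simeq\Sn^0$ is the unique equivalence with $\chi_a(a)=\north$. By (ii), the map $a\mapsto\chi_a(y)$ is an equivalence $X\to\Sn^0$ for each $y:X$.

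\section{Real projective spaces of finite dimension}\label{sec:finite}

\begin{defn}\label{def:cone}
For a double cover $C$ of $A:\UU$, we define a type $A^+:\UU$ and a double cover $C^+$ of $A^+$. Starting from $\RP{-1}\defeq\mathbf 0$ with its unique double cover $\cov^{-1}$, we then put
\[
\RP{n+1}\defeq(\RP n)^+,\qquad \cov^{n+1}\defeq(\cov^n)^+.
\]
\end{defn}

\begin{proof}[Construction]
Let $E\defeq\sm{x:A}C(x)$, and let $A^+$ be the pushout
\[
\begin{tikzcd}
E \arrow[r] \arrow[d,"\mathsf{pr}_1"'] & \mathbf 1 \arrow[d,"\base"]\\
A \arrow[r,"\incl"'] & A^+.
\end{tikzcd}
\]
It has paths $\glue(x,a):\incl(x)=\base$ for $x:A$ and $a:C(x)$, which we call \emph{spokes}. Put $C^+(\incl(x))\defeq C(x)$ and $C^+(\base)\defeq\Sn^0$, and let $C^+$ send $\glue(x,a)$ to the path corresponding to $\chi_a$. Transport in $C^+$ then satisfies
\begin{equation}\label{eq:transport}
\glue(x,a)_*\,y=\chi_a(y)
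\end{equation}
for all $a,y:C(x)$.
\end{proof}

This is the definition of \cite[\S III]{BR}: the equivalence used there over $\glue(x,a)$ sends $a$ to $\north$, so it is $\chi_a$.

\begin{thm}\label{thm:A}
For every double cover $C$ of $A:\UU$ with total space $E$, the total space $E^+$ of $C^+$ is equivalent to $\susp E$. Consequently, for every $n\geq-1$,
\[
\Sn^n\simeq\sm{x:\RP n}\cov^n(x).
\]
\end{thm}

The geometric picture is that two spokes leave each point $x$ of $A$. Lifted from a point above $x$, one ends at $\pair{\base,\north}$ and the other at $\pair{\base,\south}$, and together they form a meridian.

\begin{proof}
Let $e\equiv\pair{x,y}:E$ and $b:\Sn^0$. By \eqref{eq:transport}, the type
\[
L(e,b)\defeq\sm{a:C(x)}\bigl(\glue(x,a)_*\,y=b\bigr)
\]
is equivalent to a fiber of the equivalence $a\mapsto\chi_a(y)$, so it is contractible. With $\pair{a,r}$ its center, put
\[
\sigma(e,b)\defeq\pair{\glue(x,a),r}:\pair{\incl(x),y}=\pair{\base,b},
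\]
and let $m(e)\defeq\sigma(e,\north)^{-1}\cdot\sigma(e,\south)$.

Let $Y:\UU$. With $g$ ranging over $\Sn^0\to Y$ and $h$ over $E\to Y$, we have
\begin{align*}
(E^+\to Y)
&\simeq\sm{g}\sm{h}\prd{x:A}\prd{a:C(x)}\bigl(h(x,-)=_{\glue(x,a)}g\bigr)\\
&\simeq\sm{g}\sm{h}\prd{e:E}\prd{b:\Sn^0}\bigl(L(e,b)\to(h(e)=g(b))\bigr)\\
&\simeq\sm{g}\sm{h}\prd{e:E}\prd{b:\Sn^0}\bigl(h(e)=g(b)\bigr)\\
&\simeq\sm{g}\bigl(E\to(g(\north)=g(\south))\bigr).
\end{align*}
The first equivalence is currying followed by Lemma~\ref{lem:up}, for the family $z\mapsto(C^+(z)\to Y)$. The second is Lemma~\ref{lem:over}, with the arguments reordered. The third is evaluation at the center of $L(e,b)$. For the fourth, we move the choice of $h(e)$ under $\prd{e:E}$ and apply the map
\[
\Bigl(\sm{v:Y}(v=g(\north))\times(v=g(\south))\Bigr)\to\bigl(g(\north)=g(\south)\bigr),
\qquad\pair{v,p,p'}\mapsto p^{-1}\cdot p',
\]
which is an equivalence because the type of pairs $\pair{v,p}$ is contractible.

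Now follow a map $f:E^+\to Y$ through the chain. Throughout, $g$ is $f(\base,-)$. In the four lines, the last component has the values
\[
\apd_f(\glue(x,a)),\qquad\ap_f\pair{\glue(x,a),r},\qquad\ap_f(\sigma(e,b)),\qquad\ap_f(m(e)),
\]
the last because $\ap_f$ preserves inverses and concatenation. Replacing $g$ by its two values, we find that
\[
f\mapsto\pair{f(\base,\north),\ f(\base,\south),\ \ap_f\circ m}
\]
is an equivalence from $E^+\to Y$ to $\sm{u,v:Y}(E\to(u=v))$.

This is the universal property of $\susp E$. Explicitly, let $\varphi:\susp E\to E^+$ send the poles to $\pair{\base,\north}$ and $\pair{\base,\south}$, and the meridian at $e$ to $m(e)$. The equivalence just obtained is precomposition with $\varphi$ followed by the corresponding equivalence for $\susp E$. So precomposition with $\varphi$ is an equivalence for every $Y:\UU$. The case $Y\defeq\susp E$ gives $\psi$ with $\psi\circ\varphi=\mathsf{id}$. Then $\varphi\circ\psi\circ\varphi=\varphi$, and the case $Y\defeq E^+$ gives $\varphi\circ\psi=\mathsf{id}$.

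The second claim follows by induction on $n$, as both sides are empty for $n\equiv-1$.
\end{proof}

\begin{cor}
The type $\RP{n+1}$ is the mapping cone of a map $\Sn^n\to\RP n$. For $n\geq0$ this map has fiber $\Sn^0$ over $\base$, and it induces isomorphisms on $\pi_k$ for $k\geq2$.
\end{cor}

\begin{proof}
Compose the equivalence of Theorem~\ref{thm:A} with the projection. The last claim follows from the long exact sequence \cite[\S8.4]{Book}, since $\Sn^0$ is a set.
\end{proof}

\section{The real projective space of infinite dimension}\label{sec:infinite}

The colimit $A_\infty$ of a sequence of maps $i_n:A_n\to A_{n+1}$ has constructors
\[
\iota_n:A_n\to A_\infty,\qquad\kappa_n(x):\iota_n(x)=\iota_{n+1}(i_n(x)).
\]

\begin{defn}
The type $\RP\infty$ is the colimit of the maps $\incl:\RP n\to\RP{n+1}$. Its double cover $\cov^\infty$ sends $\iota_n(x)$ to $\cov^n(x)$ and $\kappa_n(x)$ to $\refl$.
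\end{defn}

This makes sense because $\cov^{n+1}(\incl(x))\equiv\cov^n(x)$. The empty type $\RP{-1}$ contributes neither points nor paths, so we index the sequence by $n\geq0$.

\begin{thm}\label{thm:B}
The map $\cov^\infty:\RP\infty\to\Two$ is an equivalence.
\end{thm}

The proof uses only that the spoke $\glue(x,y)$ transports $y$ to $\north$. It does not even use that $\RP{n+1}$ is a pushout, so we give the argument for an arbitrary sequence with spokes.

\begin{lem}\label{lem:spokes}
Let $C$ be a family over a sequential colimit $A_\infty$. Suppose we are given points $a_n:A_n$ and $u_n:C(\iota_n(a_n))$ for all $n\geq0$, and paths
\[
s_n(x,y):i_n(x)=a_{n+1}\qquad\text{for $x:A_n$ and $y:C(\iota_n(x))$,}
\]
such that the path
\[
w_n(x,y)\defeq\kappa_n(x)\cdot\ap_{\iota_{n+1}}(s_n(x,y))
\]
transports $y$ to $u_{n+1}$. Then $\sm{z:A_\infty}C(z)$ is contractible.
\end{lem}

\begin{proof}
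Write $o_n\defeq\iota_n(a_n)$, so that $w_n(x,y):\iota_n(x)=o_{n+1}$. It suffices to construct any function
\[
d:\prd{z:A_\infty}\bigl(C(z)\to(z=o_0)\bigr).
\]
Indeed, given $\pair{z,y}$, put $y'\defeq d(z,y)_*\,y$. Then $\pair{z,y}=\pair{o_0,y'}$ over $d(z,y)$, and $\pair{o_0,y'}=\pair{o_1,u_1}$ over $w_0(a_0,y')$. So $\pair{o_1,u_1}$ is a center of contraction.

We construct $d$ by induction over the colimit. Define $q_n:o_n=o_0$ and $d_n(x,y):\iota_n(x)=o_0$ by
\[
q_0\defeq\refl,\qquad q_{n+1}\defeq w_n(a_n,u_n)^{-1}\cdot q_n,\qquad d_n(x,y)\defeq w_n(x,y)\cdot q_{n+1}.
\]
By cancellation, $d_n(a_n,u_n)=q_n$ for all $n$. The functions $d_n$ define $d$ on the point constructors.

It remains to give a path from $d_n(x,-)$ to $d_{n+1}(i_n(x),-)$ over $\kappa_n(x)$. By path induction and function extensionality, a path $\delta=_\gamma\delta'$ in the family $z\mapsto(C(z)\to(z=o_0))$ is obtained from equations $\delta(y)=\gamma\cdot\delta'(\gamma_*y)$ for all $y$. So we must show
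\begin{equation}\label{eq:coherence}
d_n(x,y)=\kappa_n(x)\cdot d_{n+1}\bigl(i_n(x),\kappa_n(x)_*\,y\bigr).
\end{equation}
For any path $p:t=t'$ in $A_{n+1}$ and any $v:C(\iota_{n+1}(t))$, induction on $p$ gives
\[
d_{n+1}(t,v)=\ap_{\iota_{n+1}}(p)\cdot d_{n+1}\bigl(t',\ap_{\iota_{n+1}}(p)_*\,v\bigr).
\]
Take $p\defeq s_n(x,y)$ and $v\defeq\kappa_n(x)_*\,y$. Then $\ap_{\iota_{n+1}}(p)_*\,v=w_n(x,y)_*\,y=u_{n+1}$ by hypothesis. Hence the right hand side of \eqref{eq:coherence} equals
\[
\kappa_n(x)\cdot\ap_{\iota_{n+1}}(s_n(x,y))\cdot d_{n+1}(a_{n+1},u_{n+1})
=w_n(x,y)\cdot q_{n+1}\equiv d_n(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:spokes} to $\cov^\infty$, with $a_n\defeq\base$, $u_n\defeq\north$ and $s_n\defeq\glue$. Transport along $\kappa_n(x)$ is the identity, so by \eqref{eq:transport} the path $w_n(x,y)$ transports $y$ to $\chi_y(y)=\north$, as required. Thus $\sm{z:\RP\infty}\cov^\infty(z)$ is contractible.

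The fiber of $\cov^\infty$ over $X:\Two$ is equivalent to $\sm{z:\RP\infty}(\cov^\infty(z)\simeq X)$. Its contractibility is a mere proposition, so we may take $X$ to be $\Sn^0$. In that case Lemma~\ref{lem:two}(i) identifies it with the type we have just contracted.
\end{proof}

In particular we recover the observation of \cite{BR} that $\Two$ is equivalent to a small type.

\section{Conclusion}\label{sec:conclusion}

Both parts of the theorem of Buchholtz and Rijke follow from the transport formula \eqref{eq:transport}. Part (A) holds because $a\mapsto\chi_a(y)$ is an equivalence, and part (B) holds because $\chi_y(y)=\north$. In classical terms, Theorem~\ref{thm:A} is the case of Ganea's fiber-cofiber theorem \cite{Ganea} in which the loop space of the base has two points.

Part (B) was left out of the formalization accompanying \cite{BR}, because the flattening lemma for sequential colimits was not available in Lean. Sojakova, Van Doorn and Rijke \cite{SDR} have since proved and formalized that $\Sigma$-types commute with sequential colimits. The proof above shows that (B) needs only the elimination principle of the colimit. Our proofs have not been checked in a proof assistant.

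Lemma~\ref{lem:spokes} uses neither univalence nor any assumption on the fibers of $C$, and it shortens the join construction as well. For a map $f:A\to X$ of small types, that construction starts from $A_0\defeq A$ and $f_0\defeq f$, takes $A_{n+1}$ to be the pushout of
\[
A_n\longleftarrow\sm{x:A_n}\sm{a:A}(f_n(x)=f(a))\longrightarrow A,
\]
and takes $f_{n+1}:A_{n+1}\to X$ to be the induced map. The central step in \cite[Theorem~3.3]{Join} is that the resulting map $f_\infty:A_\infty\to X$ has a contractible fiber over each point $f(a)$. To see this, take
\[
C(z)\defeq(f_\infty(z)=f(a)),\quad a_0\defeq a,\quad a_{n+1}\defeq\inr(a),\quad u_n\defeq\refl,
\]
and $s_n(x,p)\defeq\glue(x,a,p)$. The map $f_\infty$ sends $w_n(x,p)$ to $p$, so this path transports $p$ to $p^{-1}\cdot p=\refl$, and the lemma applies. The fibers of the finite stages $f_n$ need not be computed.

\end{document}
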